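\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\n}{\widetilde\eta}
\newcommand{\tN}{\widetilde N}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Diffusive Mixing of Marginally Stable States\\ in the Ginzburg--Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rolls $\sqrt{1-\eta^2}\,\e^{\ii(\eta x+\beta)}$ of the equation $u_t=u_{xx}+u-|u|^2u$ are linearly stable exactly when $|\eta|\le1/\sqrt3$. Gallay and Mielke proved that two rolls whose wave numbers $\eta_-\ne\eta_+$ lie in the interior of this band mix in a stable, self-similar way. We extend their theorem to the closed band: one or both rolls may lie on the Eckhaus boundary. The self-similar profile then has a free boundary, around which the solution forms a layer of width $t^{1/6}$ governed by the equation $B'''=B(B'+1)$. In this layer the wave number exceeds the Eckhaus limit for all large times, by an amount of order $t^{-1/3}$, but no phase slip occurs. The distance to the self-similar profile is asymptotic to a positive multiple of $t^{-1/6}$. The proof combines a positive zero-energy solution of the Schr\"odinger operator of the layer with energy estimates in a weight that travels with the free boundary.
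\end{abstract}

\section{Introduction}

Periodic steady states of extended parabolic systems come in families, whose stable members usually fill an interval of wave numbers. Inside this interval, slow variations of the wave number are smoothed out by diffusion. At an endpoint the diffusion coefficient vanishes, and just beyond it the coefficient is negative. It is therefore not obvious that a pattern with an extreme wave number survives contact with a different pattern.

We study this question for the real Ginzburg--Landau equation
\begin{equation}\label{GL}
u_t=u_{xx}+u-|u|^2u,\qquad x\in\R,\quad u(t,x)\in\mathbb C .
\end{equation}
Its rolls $U_{\eta,\beta}(x)=\sqrt{1-\eta^2}\,\e^{\ii(\eta x+\beta)}$ are linearly stable if $|\eta|\le\eta_c:=1/\sqrt3$ and exponentially unstable if $\eta_c<|\eta|<1$ \cite{Eck}. We call them \emph{marginal} if $|\eta|=\eta_c$. The mixing problem asks for the long-time behavior of solutions with
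\begin{equation}\label{bc}
u(t,x)-U_{\eta_\pm,\beta_\pm}(x)\to0\quad\text{as }x\to\pm\infty,\qquad \eta_-\ne\eta_+ .
\end{equation}

For small $\eta_\pm$ this problem was treated by Collet and Eckmann \cite{CE} and by Bricmont and Kupiainen \cite{BK}. Gallay and Mielke \cite{GM} covered all $\eta_\pm\in(-\eta_c,\eta_c)$. Their solutions follow the \emph{phase diffusion equation}
\begin{equation}\label{pde}
\phi_t=a(\phi_x)\phi_{xx},\qquad a(k)=\frac{1-3k^2}{1-k^2}.
\end{equation}
More precisely, let $\sqrt t\,\tN(x/\sqrt t)$ be the self-similar solution of \eqref{pde} for which $\n=\tN'$ has the limits $\eta_\pm$, and put
\begin{equation}\label{Utilde}
\widetilde U(t,x)=\sqrt{1-\n(x/\sqrt t)^2}\;\e^{\ii\sqrt t\,\tN(x/\sqrt t)}.
\end{equation}
By \cite[Theorem 4.2]{GM}, a solution which is close to $\widetilde U$ in $H^2$ at a suitable large time satisfies $\|u(t)-\widetilde U(t)\|_\infty=O(t^{-\nu/4})$ for all $\nu<1$.

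Later work has enlarged the class of equations and of perturbations. Phase offsets between wave trains of reaction--diffusion systems are treated in \cite{SSSU,IS}, and nonlocalized perturbations and modulations in \cite{HRS,AR}. All these results need a positive diffusion coefficient. On the Eckhaus boundary, Guillod, Schneider, Wittwer and Zimmermann \cite{GSWZ} proved that a single marginal roll is stable under small localized perturbations. See \cite{EW} for a related result on the Cahn--Hilliard equation and \cite{Bu} for the planar complex Ginzburg--Landau equation. Self-similar profiles of degenerate equations such as \eqref{pde} are known to exist \cite{DP,MS}. To our knowledge, however, no mixing theorem for \eqref{GL} allows a marginal roll.

The purpose of this paper is to prove such a theorem. Together with \cite{GM}, it gives stable diffusive mixing for \emph{every} pair of linearly stable rolls with different wave numbers.

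The marginal case cannot be reached by a limit in \cite{GM}. The constants there degenerate, and the conclusion itself changes. If $\eta_+=\eta_c$, the profile $\n$ attains this value at a finite point $\xi_*$, where it has a corner. Near the \emph{front} $x=\xi_*\sqrt t$, a fourth order term omitted in \eqref{pde} is as large as the others. It rounds off the corner on the scale $t^{1/6}$, according to
\begin{equation}\label{ode}
B'''=B(B'+1),\qquad B(y)+y\to0\ \ (y\to-\infty),\qquad B(y)\to0\ \ (y\to+\infty).
\end{equation}
Here $B$ is the rescaled diffusion coefficient. It oscillates as $y\to+\infty$, so the front is preceded by regions of negative diffusion.

Our main result is the following; see Theorem \ref{thm2} and Corollary \ref{cor}. Let $\eta_-\ne\eta_+$ lie in $[-\eta_c,\eta_c]$, with at least one of them marginal. We construct a corrected profile $U(t,x)$ which includes the layer. Every solution which is close to $U$ in a weighted $H^1$ norm at some large time has no zeros afterwards, and $u=r\e^{\ii\phi}$ satisfies
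\begin{equation}\label{main}
\lim_{t\to\infty}t^{1/6}\|u(t)-\widetilde U(t)\|_\infty=C_1>0,\qquad
\lim_{t\to\infty}t^{1/3}\big(\|\phi_x(t)\|_\infty-\eta_c\big)=C_2>0 .
\end{equation}
The constants are explicit in terms of $\xi_*$ and $B$. Thus the rate $t^{-1/6}$ is sharp, and the rate of \cite{GM} fails on the boundary. Moreover, the solution is locally Eckhaus unstable at all large times.

The layer relaxes on the time scale $t^{2/3}\ll t$, so an unstable mode of the layer would be fatal. The main observation is that \eqref{ode} can be written as
\[
(-\partial_y^2+B)P=0,\qquad P=B'+1 .
\]
We find a solution with $P>0$, by a shooting argument in the style of Hastings and McLeod \cite{HM}. Then $-\partial_y^2+B\ge0$, although $B$ changes sign. Since $P$ is bounded, this inequality has no margin. We gain a margin from the motion of the front, by a weight which increases in the direction of propagation. Such weights are familiar from the stability theory of solitary waves \cite{PW,MM}. The use of polar coordinates, and of the slaving of the amplitude to the wave number, comes from \cite{BK,GM}.

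Some questions remain open. As in \cite{GM}, our data are close to the profile at a large time, and we say nothing about arbitrary data satisfying \eqref{bc}. At a marginal end we impose the weight $|x|$ on the perturbation, and we do not know the optimal weight. Two marginal rolls with the same wave number and different phases lead to another scaling, which is not considered here.

Section \ref{s2} sets up the perturbation equations. Section \ref{s3} constructs the self-similar profile, the layer and the corrected profile. The convergence results are stated in Section \ref{s4}. Section \ref{s5} deals with local existence, and Section \ref{s6} contains the energy estimates. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $A\asymp A'$ if $A/A'$ lies between two positive constants.

\section{Reformulation of the problem}\label{s2}

The symmetries $u\mapsto\bar u$ and $u(x)\mapsto\bar u(-x)$ replace $(\eta_-,\eta_+)$ by $(-\eta_-,-\eta_+)$ and by $(\eta_+,\eta_-)$. Since $\eta_-\ne\eta_+$, a translation and a phase rotation remove $\beta_\pm$. We may therefore assume throughout that
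\begin{equation}\label{norm}
\eta_+=\eta_c,\qquad -\eta_c\le\eta_-<\eta_c,\qquad \beta_+=\beta_-=0 .
\end{equation}
In the \emph{symmetric case} $\eta_-=-\eta_c$ there are two fronts, and we put $\hat x=|x|$. Otherwise we put $\hat x=x$. In the symmetric case all profiles and weights will be even or odd, so pointwise estimates need only be checked for $x>0$.

Let $U=R\e^{\ii\Phi}$ be a smooth function without zeros, and write $S=\log R$ and $K=\Phi_x$. Its residual is $U_t-U_{xx}-U+|U|^2U=U(F_1+\ii F_2)$, where
\begin{equation}\label{res}
F_1=S_t-S_{xx}-S_x^2+R^2+K^2-1,\qquad F_2=\Phi_t-K_x-2KS_x .
\end{equation}
The function $u=U\e^\zeta$ with $\zeta=\rho+\ii\psi$ solves \eqref{GL} if and only if
\begin{equation}\label{sys}
\begin{aligned}
\rho_t&=\rho_{xx}+2S_x\rho_x-2(K\psi_x+R^2\rho)+N_1-F_1,\\
\psi_t&=\psi_{xx}+2K\rho_x+2S_x\psi_x+N_2-F_2,
\end{aligned}
\end{equation}
with
\[
N_1=\rho_x^2-\psi_x^2-R^2(\e^{2\rho}-1-2\rho),\qquad N_2=2\rho_x\psi_x .
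\]
We slave the amplitude to the phase, keeping one term beyond $R^2=1-K^2$:
\begin{equation}\label{S}
S=\frac12\log(1-K^2)-\frac{KK_{xx}}{2(1-K^2)^2}.
\end{equation}
Then
\begin{equation}\label{F2}
F_2=\Phi_t-a(K)K_x+K\,\partial_x\frac{KK_{xx}}{(1-K^2)^2}.
\end{equation}

The following formal computation motivates the choice of $\Phi$. At $K=\eta_c$ we have $a=0$, $a'=-3\sqrt3$ and $K^2/(1-K^2)^2=3/4$. Near this value, $F_2=0$ reduces to $d_t=(dd_x-\frac34d_{xxx})_x$ for $d=a(K)$; compare \cite[Section 2]{GSWZ}. This equation has the traveling waves $d=\frac34\delta^2B(\delta(x-ct))$ with $c=\frac34\delta^3$, where $B$ solves \eqref{ode}. The speed of the front will determine $\delta$.

\section{The phase diffusion equation and its boundary layer}\label{s3}

The existence of a self-similar profile with a free boundary is known \cite{DP,MS}. We include a short proof by the classical hodograph method, because we need smoothness up to the free boundary.

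\begin{proposition}\label{prof}
There are $\xi_*>0$ and $\tN\in C^1(\R)$ such that $\n=\tN'$ is nondecreasing and Lipschitz,
\begin{equation}\label{Neq}
\tN-\xi\n=2a(\n)\n' ,
\end{equation}
and the following holds.

(a) $\tN(\xi)=\eta_c\xi$ for $\xi\ge\xi_*$. On $[0,\xi_*)$ we have $|\n|<\eta_c$. The function $\n$ is smooth on $[0,\xi_*]$, and $\n'(\xi_*-)=\xi_*/(6\sqrt3)$.

(b) In the symmetric case $\tN$ is even. Otherwise $\tN$ is smooth on $(-\infty,\xi_*]$, and $\tN-\eta_-\xi$ and its derivatives are $O(\e^{-\xi^2/6})$ as $\xi\to-\infty$.
\end{proposition}

\begin{proof}
We first solve
\[
-\gamma''=\frac{a}{2\gamma},\quad\gamma>0\quad\text{on }(\eta_-,\eta_c),\qquad\gamma(\eta_-)=\gamma(\eta_c)=0 .
\]
Let $-q''=a$, with $q=0$ at both ends. Then $\sqrt q$ is a supersolution, and for small $\eps$ the function $\eps q\le\sqrt q$ is a subsolution. Solving on compact subintervals and passing to the limit, we obtain a solution between them. It is unique by the maximum principle, hence even in the symmetric case.

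Since $q$ is positive and concave, $\gamma\ge(\eta_c-k)/C$ near $k=\eta_c$. Hence $\gamma''$ is bounded there, and $\xi_*:=-2\gamma'(\eta_c)$ is finite and positive. If $\gamma$ is $C^n$ up to $\eta_c$, then $\gamma/(\eta_c-k)$ is $C^{n-1}$ and positive. As $a/(\eta_c-k)$ is smooth and positive, $\gamma$ is then $C^{n+1}$. So $\gamma$ is smooth up to $\eta_c$, and $\gamma''(\eta_c)<0$. If $a(\eta_-)>0$, then $\gamma'(\eta_-)=+\infty$, because otherwise $a/\gamma=-2\gamma''$ would not be integrable.

Let $\n$ be the inverse of the increasing function $k\mapsto-2\gamma'(k)$, extended by constants, and put $\tN=\xi\n+2\gamma(\n)$. Then $a(\n)\n'=\gamma(\n)$ and $\tN'=\n$, which gives \eqref{Neq} and (a). In the nonsymmetric case, $G=\gamma(\n)$ satisfies $G'=-\xi G/(2a(\n))$, with $1/C\le a(\n)\le1$ for $\xi\le0$. This gives (b).
\end{proof}

We turn to the layer. We write $y^-=\min(y,0)$.

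\begin{theorem}\label{layer}
There is exactly one solution $B$ of $B'''=B(B'+1)$ on $\R$ such that $P:=B'+1>0$ and such that $B+y^-$ and all its derivatives are $O(\e^{-2|y|/5})$ as $|y|\to\infty$. It changes sign infinitely often. For all $v\in H^1(\R)$ with $\int|y|v^2<\infty$,
\begin{equation}\label{pos}
\int\big(v'^2+Bv^2\big)\dd y\ \ge\ \int P^2\big((v/P)'\big)^2\dd y\ \ge\ 0 .
\end{equation}
\end{theorem}

\begin{proof}
The equation is equivalent to the system $B'=P-1$, $P''=BP$. A solution can be continued as long as either $B$ or $P$ stays bounded.

\emph{Step 1: solutions starting at $-\infty$.} For $\alpha>0$ we put $B=-y+W$ with $W=\int_{-\infty}^yP$, and we solve
\[
P(y)=\alpha\Ai(-y)+\pi\int_{-\infty}^y\big[\Ai(-y)\Bi(-s)-\Bi(-y)\Ai(-s)\big]W(s)P(s)\dd s .
\]
For $s\le y\le0$ the bracket lies between $0$ and $\Ai(-y)\Bi(-s)$, and the product $\Ai\,\Bi$ is bounded on $[0,\infty)$. So the contraction principle applies in the norm $\sup_{y\le y_0}|P(y)|/\Ai(-y)$ if $-y_0$ is large, uniformly for bounded $\alpha$. We continue the solution to its maximal interval. It depends continuously on $\alpha$ and has the required decay at $-\infty$. As $\alpha\to0$, $P/\alpha$ tends to $\Ai(-y)$ locally uniformly. For $y\le0$, as long as the solution exists, we have $P\ge\alpha\Ai(-y)$, and hence $B>0$ and $P'>0$.

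\emph{Step 2: shooting.} The set $\mathcal U=\{B>0,\ P>1,\ P'>0\}$ is forward invariant. Let $\mathcal A_1$ be the set of $\alpha$ for which $P$ has a zero. Let $\mathcal A_2$ be the set for which the orbit enters $\mathcal U$ while $P$ has had no zero. These sets are disjoint. They are open, since zeros of $P$ are simple. By Step 1, small values of $\alpha$ belong to $\mathcal A_1$ and large ones to $\mathcal A_2$. We fix $\alpha\notin\mathcal A_1\cup\mathcal A_2$. Then $P>0$, and the orbit avoids $\mathcal U$.

\emph{Step 3: convergence at $+\infty$.} The function $H=BP'-\frac12(P-1)^2$ satisfies
\[
H'=B^2P,\qquad H(-\infty)=-\tfrac12 .
\]
Suppose that $H>0$ at some point. From there on $BP'>0$. If $B$ and $P'$ are negative, then $P$ is concave and decreasing, so it reaches zero. If they are positive, then $P$ is convex and increasing, hence unbounded, and the orbit enters $\mathcal U$. Both cases are excluded. Therefore $-\frac12<H\le0$, and at a critical point of $P$ we have $(P-1)^2=-2H<1$.

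If $P$ reached the value $2$, it would thus be increasing from there on, with $B'\ge1$. As the orbit avoids $\mathcal U$, we would have $B\le0$. The interval of existence would then end at a finite point with $B$ bounded, which is impossible. So $0<P<2$, and the solution is global.

Let $\nu=\sqrt{-2H(0)}<1$. Critical points of $P$ on $[0,\infty)$ satisfy $P\ge1-\nu$. If $P$ fell below $\min(P(0),1-\nu)$ on $[0,\infty)$, it would be decreasing from there on. Then $B$ would become negative, and $P$, being concave, would reach zero. Hence $P$ is bounded away from zero on $[0,\infty)$.

Since $\int B^2P\le\frac12$ and $|B'|<1$, we get $B\to0$ at $+\infty$. Then $B'''\to0$, and $B',B''\to0$ by interpolation. The eigenvalues of the equilibrium $B=0$ are the cube roots of unity. It is hyperbolic, and the stable eigenvalues have real part $-\frac12$. This gives the decay.

\emph{Step 4: the remaining claims.} If $B\ge0$ near $+\infty$, then $P$ is convex there with limit $1$. So $B'\ge0$, which forces $B\equiv0$. The case $B\le0$ is similar. Hence $B$ changes sign infinitely often.

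For compactly supported $v$, the two integrals in \eqref{pos} are equal because $P''=BP$. The general case follows by truncation and Fatou's lemma.

Integrating the equation, we find
\begin{equation}\label{Psi}
\Psi(y):=\int_y^\infty B=\tfrac12B^2-B'' .
\end{equation}
In particular $\Psi-y^2/2\to0$ at $-\infty$. If $B_1,B_2$ are two solutions as in the statement, then $v=B_1-B_2=-(\Psi_1-\Psi_2)'$ satisfies $-v''+\frac12(B_1+B_2)v=\Psi_1-\Psi_2$. Multiplication by $v$ gives $\sum_{i=1,2}\int(v'^2+B_iv^2)=0$. By \eqref{pos}, $v$ is a multiple of $P_1$. Since $P_1(+\infty)=1$, we get $v=0$.
\end{proof}

We now define the corrected profile. Let
\begin{gather*}
\delta=\Big(\frac{2\xi_*}3\Big)^{1/3}t^{-1/6},\qquad c=\frac{\xi_*}{2\sqrt t}=\frac34\delta^3,\\
\xi=\frac x{\sqrt t},\qquad X=\hat x-\xi_*\sqrt t,\qquad y=\delta X,\qquad z=-\frac X{\sqrt t}.
\end{gather*}
Thus $c$ is the speed of the front, $y$ is the layer variable, and $z$ is the self-similar distance behind the front. From now on $\n$ and $\tN$ are evaluated at $\xi$. By \eqref{Psi}, the function
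\[
\Theta(y)=\Psi(y)-\tfrac12(y^-)^2,\qquad\Theta'=-B-y^-,
\]
and its derivatives are $O(\e^{-2|y|/5})$ for $y\ne0$. By Proposition \ref{prof} there is $h\in C_c^\infty(0,\infty)$ with $h(\xi_*)=1$ such that
\[
\tN(\xi)=\eta_c\xi+\frac{\xi_*}{12\sqrt3}(\xi_*-\xi)^2h(\xi)\qquad\text{for $\xi\le\xi_*$ close to $\xi_*$}.
\]
We set
\begin{equation}\label{Phi}
\Phi=\sqrt t\,\tN(\xi)+\Phi^\ell,\qquad\Phi^\ell=\frac\delta{4\sqrt3}\,h(\hat x/\sqrt t)\,\Theta(y),
\end{equation}
define $S$ by \eqref{S}, and put $U=\e^{S+\ii\Phi}$. On both sides of the front, for $|z|$ small,
\begin{equation}\label{near}
\Phi=\eta_c\hat x+\frac\delta{4\sqrt3}\,h(\hat x/\sqrt t)\,\Psi(y).
\end{equation}
Hence $U$ is smooth for large $t$, and it satisfies \eqref{bc}. Errors will be measured by
\[
\LL=\e^{-|y|/4},\qquad\GG=\e^{-\xi^2/8}\,\mathbf 1_{\{X<0\}} .
\]

\begin{proposition}\label{app}
For large $t$ we have $\frac12\le R^2\le2$ and
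\begin{gather}
|\partial_t^i\partial_x^nK|+|\partial_t^i\partial_x^nS|\le C_{i,n}\big(\delta^{2+4i+n}\LL+\delta^{6i+3n}\GG\big)\qquad(i+n\ge1),\label{der}\\
|K-\n|\le C\delta^2\LL,\qquad|R^2+K^2-1|\le C(\delta^4\LL+\delta^6\GG),\label{slav}\\
|K|=\eta_c-\frac{\delta^2}{4\sqrt3}B(y)+O\big(\delta^4(1+y^2)\big)\qquad\text{for }|y|\le1/\delta,\label{Kexp}\\
|F_1|\le C\delta^6(\LL+\GG),\qquad|F_2|\le C(\delta^7\LL+\delta^9\GG).\label{Fest}
\end{gather}
\end{proposition}

\begin{proof}
Since $y_t=-c\delta-y/(6t)$, we have
\begin{equation}\label{Pl}
|\partial_t^i\partial_x^n\Phi^\ell|\le C_{i,n}\,\delta^{1+4i+n}\e^{-|y|/3}\qquad(y\ne0).
\end{equation}
The corresponding derivatives of $\n$ are $O(\delta^{6i+3n}\GG)$. This gives \eqref{der} and \eqref{slav}. Formula \eqref{Kexp} follows from \eqref{near}, because $h=1+O(\delta^2|y|)$.

By \eqref{S} and \eqref{der}, both $S_{xx}$ and $R^2+K^2-1$ equal $-KK_{xx}/(1-K^2)$ up to $O(\delta^6(\LL+\GG))$. The terms $S_t$ and $S_x^2$ are of the size of this error. This proves the bound on $F_1$.

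By \eqref{Neq}, $\sqrt t\,\tN$ solves \eqref{pde}. With $K^\ell=\Phi^\ell_x$, formula \eqref{F2} therefore gives
\[
F_2=\Phi^\ell_t-\Big[\big(a(K)-a(\n)\big)K_x+a(\n)K^\ell_x\Big]+\frac{K^2}{(1-K^2)^2}K^\ell_{xxx}+O(\delta^7\LL+\delta^9\GG).
\]
Each of the three main terms contains a factor controlled by \eqref{Pl}. They are thus $O(\delta^7\LL)$ for $|y|\ge1/\delta$. For $|y|\le1/\delta$ and $x>0$ we use \eqref{Kexp} and
\[
K_x=-\frac{\delta^3}{4\sqrt3}B'+O\big(\delta^5(1+|y|)\big),\qquad a(\n)=-\frac34\delta^2y^-+O(\delta^4y^2).
\]
Powers of $|y|$ are absorbed by the exponential in \eqref{Pl}. With $\mu=\frac{\sqrt3}{16}\delta^5$, we find up to errors $O(\delta^7\LL)$ that
\[
\Phi^\ell_t=\mu(B+y^-),\qquad[\cdots]=\mu(\Theta'B'-y^-\Theta'')=-\mu(BB'-y^-),
\]
while the third term equals $-\mu B'''$. The total is $\mu(B+BB'-B''')=0$.
\end{proof}

\section{Convergence results}\label{s4}

We assume \eqref{norm}, and $U$ is the profile just constructed. Let $\HH^n$ be the space of functions $v$ with finite norm
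\[
\|v\|_{\HH^n}=\sum_{i=0}^n\big\|(1+\max(\hat x,0))\,\partial_x^iv\big\| .
\]
The weight grows only toward a marginal roll. The basic result concerns the system \eqref{sys}.

\begin{theorem}\label{thm1}
There are $T,\eps_0,C>0$ with the following property. If $t_0\ge T$ and $\|\zeta_0\|_{\HH^1}\le\eps_0t_0^{-1/6}$, then \eqref{sys} has a unique solution $\zeta=\rho+\ii\psi\in C([t_0,\infty),\HH^1)$ with $\zeta(t_0)=\zeta_0$. It satisfies
\begin{equation}\label{bdd}
\sup_{t\ge t_0}\|\zeta(t)\|_{H^1}\le C\big(t_0^{1/6}\|\zeta_0\|_{\HH^1}+t_0^{-1/12}\big),
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{dec}
\|\rho\|_{H^1}+\|\psi_x\|+\|\psi_x\|_\infty=o(t^{-1/3}),\qquad\|\psi\|_\infty=o(t^{-1/6}).
\end{equation}
\end{theorem}

The proof occupies Sections \ref{s5} and \ref{s6}. The errors in \eqref{dec} are smaller than the layer correction, so the layer is visible in the solution. Since \eqref{GL} is autonomous, we may prescribe the data at time $t_0$.

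\begin{theorem}\label{thm2}
There are $T,\eps>0$ such that, if $t_0\ge T$ and $\|u_0-U(t_0)\|_{\HH^1}\le\eps t_0^{-1/6}$, then the bounded solution of \eqref{GL} with $u(t_0)=u_0$ satisfies \eqref{bc} and has no zeros for $t\ge t_0$. It can be written as $u=r\e^{\ii\phi}$, where, uniformly in $x\in\R$ as $t\to\infty$,
\begin{align}
\phi&=\sqrt t\,\tN(\xi)+\frac\delta{4\sqrt3}\,\Theta(y)+o(t^{-1/6}),\label{a1}\\
\phi_x&=\n(\xi)+\frac{\delta^2}{4\sqrt3}\,\Theta'(y)\,\partial_x\hat x+o(t^{-1/3}),\label{a2}\\
r^2&=1-\n(\xi)^2-\frac{\delta^2}6\,\Theta'(y)+o(t^{-1/3}).\label{a3}
\end{align}
\end{theorem}

\begin{proof}
The function $\zeta_0=\log(u_0/U(t_0))$ satisfies $\|\zeta_0\|_{\HH^1}\le C\eps t_0^{-1/6}$. Theorem \ref{thm1} applies if $\eps$ is small, and gives $\phi=\Phi+\psi$ and $r=R\e^\rho$. The expansions follow from \eqref{Phi}, \eqref{slav} and \eqref{dec}. Indeed, replacing $h$ by $1$ and $|\n|$ by $\eta_c$ in the layer terms changes these terms only by a relative error $O(\delta^2|y|)$.
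\end{proof}

\begin{corollary}\label{cor}
Under the same assumptions, \eqref{main} holds with
\[
C_1=\frac{\sqrt2}{12}\Big(\frac{2\xi_*}3\Big)^{1/3}\|\Theta\|_\infty,\qquad
C_2=\frac1{4\sqrt3}\Big(\frac{2\xi_*}3\Big)^{2/3}\max_\R(-B).
\]
Both constants are positive. With $\eta_*=\n(0)$ and $\phi_*=\tN(0)$, we have for every $x_0>0$
\[
\sup_{|x|\le x_0}\big|u(t,x)-U_{\eta_*,\phi_*\sqrt t}(x)\big|=o(t^{-1/6}).
\]
\end{corollary}

\begin{proof}
By \eqref{a1} and \eqref{a3},
\[
|u-\widetilde U|=\sqrt{2/3}\,\frac\delta{4\sqrt3}|\Theta(y)|+o(\delta)
\]
uniformly in $x$. This gives the first limit and the last statement. By \eqref{a2} we have $|\phi_x|\le\eta_c+o(\delta^2)$ for $|y|\ge\delta^{-1/2}$, and $|\phi_x|=\eta_c-\delta^2B(y)/(4\sqrt3)+o(\delta^2)$ for $|y|\le\delta^{-1/2}$. This gives the second limit. The constants are positive because $B$ takes negative values on $(0,\infty)$.
\end{proof}

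\section{Local existence}\label{s5}

\begin{proposition}\label{loc}
Let $t_0$ be large and let $\zeta_0\in\HH^1$ with $\|\zeta_0\|_\infty<1$. There is $t_1\in(t_0,\infty]$ such that \eqref{sys} has a unique solution $\zeta\in C([t_0,t_1),\HH^1)$ with $\zeta(t_0)=\zeta_0$. It belongs to $C((t_0,t_1),\HH^3)\cap C^1((t_0,t_1),\HH^1)$. If $t_1<\infty$, then $\sup_{t<t_1}\|\zeta(t)\|_\infty\ge1$.
\end{proposition}

\begin{proof}
By the maximum principle for $|u|^2$, equation \eqref{GL} has a unique global bounded solution with $u(t_0)=U(t_0)\e^{\zeta_0}$. The difference $v=u-U$ solves
\[
v_t=v_{xx}+q(t,x,v,\bar v)-U(F_1+\ii F_2).
\]
Here $q$ is a polynomial in $v,\bar v$ without constant term, whose coefficients are smooth with bounded derivatives. The forcing term is smooth and decays exponentially in $x$, with all its derivatives. For $n\ge1$ the space $\HH^n$ is an algebra on which the heat semigroup is analytic. Standard semilinear theory \cite[Chapter 3]{He} gives a local solution $v$ with the stated regularity. As $u$ is bounded, $\|q\|_{\HH^1}\le C\|v\|_{\HH^1}$, so $v$ is global in $\HH^1$. The function $\zeta=\log(1+v/U)$ inherits this regularity as long as $\|\zeta\|_\infty\le1$. Uniqueness follows from that of $u$.
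\end{proof}

This regularity justifies all computations in the next section.

\section{Energy estimates}\label{s6}

The estimates involve a large parameter $M$, and $t$ is always assumed large in terms of $M$. Up to and including Lemma \ref{lin}, constants do not depend on $M$. Integrals are taken over $x\in\R$. We use the coefficients
\[
\kappa=\frac K{R^2},\qquad\hat a=1-2K\kappa,\qquad V=2R^2\hat a=2R^2-4K^2,\qquad V_0=2(1-3\n^2).
\]
By Proposition \ref{prof}, $V_0\asymp\min(z,1)$ for $X\le0$, and $V_0=0$ for $X\ge0$.

We first define the weight. Since $a(\n)=\frac12\xi_*z+O(z^2)$ for $z\ge0$, we can fix $z_0\in(0,\xi_*/16]$ such that
\begin{equation}\label{z0}
|\n|>\tfrac12,\qquad a(\n)\le\tfrac58\xi_*z=\tfrac54c|X|\qquad\text{for }0\le z\le2z_0 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi(z)=1$ for $z\le z_0$ and $\chi(z)=0$ for $z\ge2z_0$. Let $\vartheta>0$ be smooth, with $\vartheta(s)\le1/(2|s|)$ for $s<0$, with equality for $s\le-1$, and with $\vartheta(s)=1/s$ for $s\ge1$. We define $\omega(t,x)\ge1$ by
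\[
\partial_{\hat x}\log\omega=\chi(z)\,\frac\delta M\,\vartheta\Big(\frac yM\Big),\qquad\omega=1\quad\text{for }z\ge2z_0,
\]
and we put
\[
m=\omega^2,\qquad\lambda=\frac{\omega_x}\omega,\qquad\Lambda=\frac\delta{M+|y|},\qquad\Omega=\{x:\ z\le z_0\}.
\]
Note that $\Lambda\le\delta/M$ and $|\Lambda_x|\le\Lambda^2$.

\begin{lemma}\label{wt}
On $\Omega$ we have $|\lambda|\ge\Lambda/C$ and $|K|\ge\frac12$. Off $\Omega$ we have $\Lambda\le C\delta^3$. If $M$ is large, then
\begin{gather}
|\partial_t^i\partial_x^n(K,S,\log\omega)|\le C\delta^{3i}\Lambda^{i+n}\qquad(i\le1,\ 1\le i+n\le4),\label{sym}\\
|\hat a\lambda|\le\tfrac34c,\qquad-\frac{\omega_t}\omega-\hat a\lambda^2\ge\tfrac18c|\lambda|,\label{gain}\\
V\ge\tfrac12V_0-C\delta^2\LL,\qquad V=\delta^2B(y)+O\big(\delta^4(1+y^2)\big)\quad\text{for }|y|\le1/\delta .\label{V}
\end{gather}
\end{lemma}

\begin{proof}
The first two sentences follow from the definitions, \eqref{z0} and \eqref{slav}. For $n\le4$ we have $\LL\le C(M\Lambda/\delta)^n$ and $\GG\le C(\Lambda/\delta^3)^n$. So \eqref{der} implies \eqref{sym} for $K$ and $S$ once $\delta^2M^4\le1$.

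For the weight we distinguish three regions.
\begin{itemize}
\item For $y\le-M$ we have $|\lambda|=\chi(z)/(2|X|)$. So $\omega$ depends only on $\xi$, and it is a constant multiple of $z^{-1/2}$ when $z\le z_0$. Here $\omega_t/\omega=-\hat x|\lambda|/(2t)$, and $\hat x/(2t)\ge\frac78c$ wherever $\lambda\ne0$.
\item For $|y|\le M$ it follows that $\omega=C_0M^{-1/2}\delta^{-1}\exp\int_{-1}^{y/M}\vartheta$, with $C_0$ independent of $t$. Here $|\lambda|\asymp\delta/M$ and $\omega_t/\omega=-c|\lambda|+O(1/t)$.
\item For $y\ge M$ the same formula shows that $\omega$ is a time-independent multiple of $X$. Here $\omega_t/\omega=-c|\lambda|$.
\end{itemize}
These formulas give \eqref{sym} for $\log\omega$, and $-\omega_t/\omega\ge\frac78c|\lambda|$ everywhere. For $X<0$ we have $|\lambda|\le1/(2|X|)$, so $a(\n)|\lambda|\le\frac58c$ by \eqref{z0}. For $X\ge0$ we have $a(\n)=0$. By \eqref{slav}, $|\hat a-a(\n)||\lambda|\le C\delta^3/M\le\frac18c$. This proves \eqref{gain}.

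Finally, \eqref{V} follows from \eqref{slav}, \eqref{Kexp} and the bound $\delta^6\GG\le C(\delta^2\LL+\delta^4V_0)$.
\end{proof}

The main energy is
\[
E_0=\frac12\int m(\rho^2+\psi^2)-\int b\,\rho\psi,\qquad b=\frac{(mK)_x}{R^2}.
\]
Since $|b|\le C\Lambda m$, we have $E_0\asymp\|\omega\zeta\|^2$. The cross term is essential. It replaces the cost $\lambda^2m\psi^2$ of the weight by $\hat a\lambda^2m\psi^2$, which the motion of the front pays for by \eqref{gain}. The dissipation is expressed in the variables
\begin{equation}\label{fg}
\begin{gathered}
g=\omega\psi,\qquad f=\omega(\rho-\kappa\lambda\psi),\qquad j=\psi_x+2K\rho,\\
J=g_x+2Kf=\omega j+\hat a\lambda g .
\end{gathered}
\end{equation}
With $\Gamma=\delta^3|\lambda|+t^{-7/6}$, we define
\begin{align*}
Q&=\int\Big[J^2+f_x^2+Vf^2-\Big(\frac{\omega_t}\omega+\hat a\lambda^2\Big)g^2\Big],\\
D&=\int\Big[J^2+\frac1M\big(f_x^2+V_0f^2\big)+\delta\Lambda f^2+\Gamma g^2\Big].
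\end{align*}

\begin{lemma}\label{coer}
There is $c_0>0$ such that $Q+t^{-7/6}\|g\|^2\ge c_0D$ for all large $M$.
\end{lemma}

\begin{proof}
Let $I=\int\delta\Lambda f^2$. We bound $\int(f_x^2+Vf^2)$ from below in two ways.

Take smooth functions of $y$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_1=1$ for $|y|\le\delta^{-1/2}$, $\chi_1=0$ for $|y|\ge2\delta^{-1/2}$, and $|\partial_x\chi_i|\le C\delta^{3/2}$. We use the localization formula
\[
\int f_x^2=\sum_{i=0,1}\int\Big[\big((\chi_if)_x\big)^2-(\partial_x\chi_i)^2f^2\Big].
\]
By \eqref{pos}, $\int[((\chi_1f)_x)^2+\delta^2B(y)(\chi_1f)^2]\ge0$. On the support of $\chi_1$, both $V-\delta^2B$ and $(\partial_x\chi_i)^2$ are $O(\delta^3)$, while $\delta\Lambda\ge\delta^{5/2}/C$. On the support of $\chi_0$ we have $V\ge-C\delta^2\LL\ge-C\delta^{3/2}\Lambda$. Hence
\[
\int(f_x^2+Vf^2)\ge-C\delta^{1/2}I .
\]
On the other hand, \eqref{V} and $\delta^2\LL\le CM\delta\Lambda$ give
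\[
\int(f_x^2+Vf^2)\ge\int\big(f_x^2+\tfrac12V_0f^2\big)-CMI .
\]
Let $\theta\in(0,1)$, and take $t$ so large that $\delta^{1/2}\le\theta$. We add these two bounds with the weights $1-\theta/M$ and $\theta/M$. Using \eqref{gain}, we obtain
\begin{equation}\label{Qlow}
Q\ge\frac{D_\theta}C-C\theta I,\qquad D_\theta=\int\Big[J^2+\frac\theta M\big(f_x^2+V_0f^2\big)+\delta^3|\lambda|g^2\Big].
\end{equation}

It remains to estimate $I$. Let $\chi_2=\chi(2z)$, which is supported in $\Omega$. Where $\chi_2\ne1$ we have $V_0\ge1/C$, so $\delta\Lambda\le\theta V_0/M$ for large $t$. On $\Omega$ we use $2Kf=J-g_x$ and integrate by parts:
\[
\int\chi_2\,\delta\Lambda f^2=\int\frac{\chi_2\,\delta\Lambda f}{2K}(J-g_x)\le C\int_\Omega\delta\Lambda\big(|fJ|+|f_xg|+\Lambda|fg|\big).
\]
Since $\Lambda\le\delta/M$, we have
\begin{gather*}
\delta\Lambda|fJ|\le\delta(\delta\Lambda f^2+J^2),\qquad
\delta\Lambda|f_xg|\le\frac{\theta^{1/2}}Mf_x^2+\theta^{-1/2}\delta^3\Lambda g^2,\\
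\delta\Lambda^2|fg|\le\frac1M\big(\delta\Lambda f^2+\delta^3\Lambda g^2\big).
\end{gather*}
For large $M$ the terms containing $\delta\Lambda f^2$ can be absorbed. As $\Lambda\le C|\lambda|$ on $\Omega$, we get $I\le C\theta^{-1/2}D_\theta$. We insert this into \eqref{Qlow} and fix $\theta$ small, independently of $M$.
\end{proof}

\begin{lemma}\label{lin}
If $M$ is large, then solutions of \eqref{sys} satisfy
\[
\dot E_0\le-\frac{c_0}2D+t^{-7/6}\|g\|^2+\mathcal S,
\]
where
\[
\mathcal S=\int\big[(m\rho-b\psi)(N_1-F_1)+(m\psi-b\rho)(N_2-F_2)\big].
\]
\end{lemma}

\begin{proof}
We differentiate $E_0$ and integrate by parts. The term $2\int mK\psi\rho_x$ produces $-2\int bR^2\rho\psi$, and the cross term produces $2\int b\psi(K\psi_x+R^2\rho)$. The two multiples of $\rho\psi$ cancel. With $\sigma=S_x+KK_x/R^2$, the coefficient of $\psi\psi_x$ becomes
\[
-m_x+2mS_x+2Kb=-2m\hat a\lambda+2m\sigma .
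\]
The result is
\begin{equation}\label{id}
\dot E_0=-\int m\Big[\rho_x^2+j^2+V\rho^2+2\hat a\lambda\psi\psi_x-\frac{\omega_t}\omega\psi^2\Big]+\mathcal R_1+\mathcal R_2+\mathcal S,
\end{equation}
where
\begin{align*}
\mathcal R_1&=\int\Big[2m\sigma\psi\psi_x-(m_x-2mS_x)\rho\rho_x+2b(\psi_x-K\rho)\rho_x+(b_x-2bS_x)(\psi\rho_x+\rho\psi_x)\Big],\\
\mathcal R_2&=\int\Big[\tfrac12m_t\rho^2-b_t\rho\psi\Big].
\end{align*}
From \eqref{fg}, $V\kappa=2K\hat a$ and $\hat a+2K\kappa=1$, we get the pointwise identity
\[
m\big[j^2+V\rho^2+2\hat a\lambda\psi\psi_x\big]=J^2+Vf^2-\hat a\lambda^2g^2 .
\]
Hence
\[
\dot E_0=-Q+\int(f_x^2-m\rho_x^2)+\mathcal R_1+\mathcal R_2+\mathcal S .
\]
By Lemma \ref{coer}, it suffices to show that the three middle terms are $O(D/M)$.

Treating $\Omega$ and its complement separately for the term in $g$, we find
\[
\|f_x\|^2\le MD,\qquad\|\Lambda f\|^2\le\frac DM,\qquad\|\Lambda^2g\|^2+\|\Lambda J\|^2\le\frac{CD}{M^3}.
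\]
Let $\alpha$ denote any coefficient with $|\alpha|\le C\Lambda$ and $|\alpha_x|\le C\Lambda^2$. Call a function \emph{minor} if it has the form $\alpha f+e$ with $\|e\|^2\le CM^{-3}D$. The product of two minor functions has integral $O(D/M)$. So does the product of a minor function with $f_x$, because
\[
\int f_x(\alpha f+e)=-\frac12\int\alpha_xf^2+\int f_xe .
\]
By \eqref{fg},
\begin{equation}\label{back}
\begin{gathered}
\omega\rho=f+\kappa\lambda g,\qquad\omega\psi_x=J-2Kf-\lambda g,\\
\omega\rho_x=f_x+\kappa\lambda(J-2Kf)+(\kappa\lambda)_xg-\lambda(f+\kappa\lambda g).
\end{gathered}
\end{equation}
So $\alpha\omega\rho$, $\alpha\omega\psi_x$, $O(\Lambda^2)g$ and $\omega\rho_x-f_x$ are minor. By \eqref{sym}, the functions $\lambda$, $S_x$ and $b/m$ are coefficients of type $\alpha$, and $b_x/m=O(\Lambda^2)$. By \eqref{S},
\[
\sigma=O(|K_{xxx}|+|K_xK_{xx}|)=O(\Lambda^3).
\]
Thus $f_x^2-m\rho_x^2$ and the integrand of $\mathcal R_1$ are sums of products of the two kinds just described.

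Finally, $|m_t|\le C\delta^3\Lambda m$ and $|b_t|\le C\delta^3\Lambda^2m$. Therefore
\[
|\mathcal R_2|\le C\int\big(\delta^3\Lambda f^2+\delta^3\Lambda^2g^2\big)\le C\delta D .\qedhere
\]
\end{proof}

We now fix $M$, and constants may depend on it. The formulas in the proof of Lemma \ref{wt} show that
\begin{equation}\label{size}
m\asymp\frac1{\min(z,1)+\delta^2}\quad(X\le0),\qquad\omega\asymp\frac1\Lambda\quad(X\ge0).
\end{equation}
Since $\Lambda\asymp\delta^3/(z+\delta^2)$ for $X\le0$, it follows that
\begin{equation}\label{misc}
\frac1m\le C(V_0+\delta\Lambda),\qquad\Lambda\le C\delta^3m,\qquad\Lambda\omega\le C,\qquad\LL\le C\delta^2m .
\end{equation}
In particular $\lambda^2/m\le C\Gamma$, and $(\hat a\lambda)^2\le C\Gamma$ by \eqref{gain}. So \eqref{fg} and \eqref{back} give
\begin{equation}\label{Dlow}
\|\rho\|^2+\|\psi_x\|^2+\|\omega\rho_x\|^2+\|\omega j\|^2\le CD .
\end{equation}
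Let $E_1=\|\omega\zeta_x\|^2$. In the next two lemmas we assume that
\begin{equation}\label{boot}
E_0+E_1\le\eps_1^2
\end{equation}
for a sufficiently small constant $\eps_1$. As $\lambda$ is bounded, this implies $\|\omega\zeta\|_\infty\le C\eps_1$.

\begin{lemma}\label{nl}
Under the assumption \eqref{boot},
\[
\dot E_0+\frac{c_0}4D\le Ct^{-7/6},\qquad\dot E_1+E_1\le C\big(E_0+t^{-7/6}\big).
\]
\end{lemma}

\begin{proof}
We start with the nonlinear terms in $\mathcal S$. We have $|N_1|\le C(\rho_x^2+j^2+\rho^2)$. By \eqref{misc} and \eqref{Dlow},
\begin{gather*}
\int m|\rho|(\rho_x^2+j^2)\le C\|\rho\|_\infty D,\qquad\int|b\psi N_1|\le C\|\omega\psi\|_\infty\int|N_1|\le C\eps_1D,\\
\int|m\psi-b\rho||N_2|\le C\|\omega\zeta\|_\infty\|\omega\rho_x\|\|\psi_x\|\le C\eps_1D .
\end{gather*}
The remaining term is $\int m|\rho|^3$. Where $\chi_2\ne1$ the weight is bounded, so this region contributes at most $C\eps_1D$. On $\Omega$ we use $2K\rho=j-\psi_x$ and integrate by parts:
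\begin{align*}
\int\chi_2m|\rho|^3&=\int\frac{\chi_2m}{2K}\,\rho|\rho|\,(j-\psi_x)\\
&\le C\|\omega\rho\|_\infty\|\rho\|\|\omega j\|+C\|\omega\psi\|_\infty\|\rho\|\big(\|\omega\rho_x\|+\|\Lambda\omega\rho\|\big)\le C\eps_1D .
\end{align*}

Next we consider the residual. By \eqref{size}, $\|m(\LL+\GG)\|^2\le C\delta^{-5}$. Hence \eqref{Fest} gives
\begin{equation}\label{mF}
\|mF_1\|^2+\|mF_2\|^2\le C\delta^7 .
\end{equation}
Let $G=|F_2|+\Lambda|F_1|$. On $\Omega$ we have $\Gamma\ge\delta^3\Lambda/C$ and $G\le C(\delta^7\LL+\delta^6\Lambda\GG)$. There also $m/\Lambda\le C\delta^{-3}(1+|y|)^3$, and $m\Lambda\le C\delta^3m^2$ by \eqref{misc}. Therefore
\[
\int_\Omega\frac{mG^2}\Gamma\le C\int_\Omega\Big(\delta^{11}\frac m\Lambda\LL^2+\delta^{12}m^2\GG^2\Big)\le C\delta^7 .
\]
Off $\Omega$ we have $m\le C$, $\Gamma\ge\delta^7/C$ and $G\le C\delta^9(\GG+\LL^{1/2})$, so this region contributes at most $C\delta^8$. The residual terms in $\mathcal S$ are thus bounded by
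\[
C\|\rho\|\big(\|mF_1\|+\|mF_2\|\big)+C\|\Gamma^{1/2}g\|\,\|\Gamma^{-1/2}\omega G\|\le C\delta^{7/2}D^{1/2}.
\]
Since $\delta^7\asymp t^{-7/6}$ and $\|g\|\le C$, the first inequality follows from Lemma \ref{lin} if $\eps_1$ is small.

For the second one, write \eqref{sys} as $\zeta_t=\zeta_{xx}+\mathcal P$, where
\[
|\mathcal P|\le C(|\zeta|+|\zeta_x|+|\zeta_x|^2)+|F_1|+|F_2| .
\]
We have $\|\omega\zeta_x^2\|^2\le E_1^{3/2}\|\omega\zeta_{xx}\|$, and both $\lambda$ and $\omega_t/\omega$ are bounded. An integration by parts and \eqref{mF} give
\[
\dot E_1\le-\|\omega\zeta_{xx}\|^2+C\big(E_0+E_1+t^{-7/6}\big).
\]
We conclude with the interpolation inequality $E_1\le\eps\|\omega\zeta_{xx}\|^2+C_\eps E_0$.
\end{proof}

These inequalities will give boundedness. To obtain decay we set
\[
p=\rho_x,\qquad k=\psi_x,\qquad E_2=\tfrac12\big(\|p\|^2+\|k\|^2\big),\qquad Y=E_2+\|\rho\|^2 .
\]
By \eqref{Dlow}, $Y\le CD$.

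\begin{lemma}\label{one}
Under the assumption \eqref{boot},
\[
\dot E_2\le C(t^{-2/3}+Y)D+Ct^{-3/2},\qquad\frac{\mathrm d}{\mathrm dt}\|\rho\|^2+\|\rho\|^2\le C\big(E_2+t^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{Fest}, $\|F_1\|^2\le C\delta^9$ and $\|F_2\|^2\le C\delta^{13}$. The second inequality follows on multiplying the first equation of \eqref{sys} by $\rho$, since $R^2\ge\frac12$ and $\|\rho\|_\infty$ is small.

For the first one we differentiate \eqref{sys} in $x$. With $j_1=k_x+2Kp$, we obtain
\begin{align*}
\dot E_2={}&-\int\big(p_x^2+j_1^2+Vp^2\big)+\int S_{xx}(p^2+k^2)-2\int p\,\big(K_xk+2R^2S_x\rho\big)\\
&-4\int pkk_x-\int p\,\partial_x\big[R^2(\e^{2\rho}-1-2\rho)\big]+\int\big(p_xF_1+k_xF_2\big).
\end{align*}
We have $|S_{xx}|\le C\delta^4$ and $|K_x|+|S_x|\le C\delta^3(\LL+\GG)$. Moreover $\delta^2(\LL+\GG)^2\le C(V_0+\delta^2\LL)$, so the third integral is at most
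\[
\frac12\int(V_0+\delta^2\LL)p^2+C\delta^4\big(\|k\|^2+\|\rho\|^2\big).
\]
By \eqref{misc} and \eqref{Dlow}, $\int\delta^2\LL p^2\le C\delta^4D$. In view of \eqref{V}, the first line is at most $-\|p_x\|^2-\|j_1\|^2+C\delta^4D$.

In the second line we substitute $k_x=j_1-2Kp$. This line is then bounded by
\[
\tfrac12\big(\|p_x\|^2+\|j_1\|^2\big)+C\int\Big[(|k|+|\rho|+k^2)p^2+\delta^3|p|\rho^2\Big]+C\big(\delta^4D+\delta^9\big),
\]
where we used $\|p\|\|F_2\|\le C(\delta^4D+\delta^9)$. Now $\|p\|_{L^4}^2\le3\|\rho\|_\infty\|p_x\|$ and $\|\rho\|_\infty^2\le CY\le CD$. Since $Y\le C$, we get for every $\eps>0$
\begin{align*}
\int(|k|+|\rho|)p^2&\le CY^{1/2}D^{1/2}\|p_x\|\le\eps\|p_x\|^2+C_\eps YD,\\
\int k^2p^2&\le CY\|p\|\|p_x\|\le\eps\|p_x\|^2+C_\eps YD,\\
\delta^3\int|p|\rho^2&\le C\delta^3Y^{1/2}D\le C(\delta^6+Y)D .
\end{align*}
As $\delta^4\asymp t^{-2/3}$ and $\delta^9\asymp t^{-3/2}$, the claim follows.
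\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{size}, $\omega(t_0,x)\le Ct_0^{1/6}(1+\max(\hat x,0))$. As long as \eqref{boot} holds, Lemma \ref{nl} gives
\begin{equation}\label{glob}
E_0(t)+E_1(t)+\int_{t_0}^tD\le C\big(t_0^{1/3}\|\zeta_0\|_{\HH^1}^2+t_0^{-1/6}\big).
\end{equation}
If $\eps_0$ is small and $T$ is large, the right side is less than $\eps_1^2/2$. By continuity and Proposition \ref{loc}, the solution is global, and \eqref{boot} and \eqref{glob} hold for all $t\ge t_0$. This proves \eqref{bdd}.

For large $t$, let $d(t)=\int_{t-t^{2/3}}^tD$. By \eqref{glob}, $d(t)\to0$. Since $Y\le CD$, there is $s\in[t-t^{2/3},t]$ with $Y(s)\le Ct^{-2/3}d(t)$. Let $\bar Y=\sup_{[s,t]}Y$. The first inequality of Lemma \ref{one} gives
\[
\sup_{[s,t]}E_2\le Y(s)+C(t^{-2/3}+\bar Y)\,d(t)+Ct^{-5/6}.
\]
The second one gives
\[
\sup_{[s,t]}\|\rho\|^2\le Y(s)+C\sup_{[s,t]}E_2+Ct^{-3/2}.
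\]
For large $t$ the term $C\bar Yd(t)$ can be absorbed, and we conclude that
\[
Y(t)\le C\big(t^{-2/3}d(t)+t^{-5/6}\big)=o(t^{-2/3}).
\]
Thus $\|\rho\|_{H^1}+\|\psi_x\|=o(t^{-1/3})$, and $\|\psi\|_\infty^2\le\|\psi\|\|\psi_x\|=o(t^{-1/3})$.

It remains to bound $\|k\|_\infty$. We apply Duhamel's formula on $[t-1,t]$ to
\[
k_t=k_{xx}+\partial_x\big(2Kp+2S_xk+2pk-F_2\big).
\]
As operators from $L^2$ to $L^\infty$, $\e^{\tau\partial_x^2}$ and $\partial_x\e^{\tau\partial_x^2}$ have norms $C\tau^{-1/4}$ and $C\tau^{-3/4}$. Also $\|pk\|\le\|p\|\|k\|_\infty$. Hence the finite quantity $A=\sup_{0<\tau\le1}\tau^{1/4}\|k(t-1+\tau)\|_\infty$ satisfies
\[
A\le C(1+A)\sup_{[t-1,t]}Y^{1/2}+C\delta^{13/2}.
\]
Therefore $\|\psi_x(t)\|_\infty\le A=o(t^{-1/3})$, which completes the proof of \eqref{dec}.
\end{proof}

\end{document}
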